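# A short proof of the stability of graphical tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrera Pacheco, Ketterer and Perales proved that noncollapsing graphical tori with bounded diameter and almost nonnegative scalar curvature subconverge to a flat torus, in volume and in the intrinsic flat sense. We give a short elementary proof in all dimensions. One divergence identity bounds the excess volume linearly by the integral of the negative part of the scalar curvature. One straight-line homotopy then bounds the intrinsic flat distance. The hypothesis that the level sets are outer-minimizing turns out to be unnecessary.

## 1. Introduction

### Setting

Let $n\ge3$, and let $T=\mathbb R^n/A\mathbb Z^n$, $\det A>0$, be a flat torus with fundamental cell $D=A[0,1]^n$. A function $f\in C^4(T)$ defines the *graphical torus*
$$M=(T,\;g_T+df\otimes df),$$
which we identify with the graph of $f$ in $T\times\mathbb R$. Write $R$ for its scalar curvature and $dx$ for the flat volume element, and put
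$$\mathbf m(f)=\int_T\max\{-R,0\}\,dx .$$
Let $\operatorname{minA}(M)$ be the infimum of the areas of closed minimal hypersurfaces in $M$. We call $M$ *admissible* if:

* **(A1)** $f\le 0$, and $f=0$ on $\partial D$.
* **(A2)** Almost every level set of $f$ is weakly mean convex: $H:=\operatorname{div}(\nabla f/|\nabla f|)\ge0$ at its noncritical points.

The class considered in [CKP] is smaller. There almost every level set must be strictly mean convex and also outer-minimizing.

We keep two conventions on the cell that are implicit in [CKP], where they appear in Lemma 3.9(4), with $K=2$, and in the proof of Lemma 3.9(7).

* **(C1)** $\operatorname{diam}D\le K\operatorname{diam}T$, for an arbitrary fixed constant $K$.
* **(C2)** The shortest edge of $D$ is a shortest nonzero lattice vector.

Every flat torus has such a cell, with $K=K(n)$: take a Minkowski-reduced basis. Section 5 shows that a restriction like (C1) is necessary, since [CKP, Theorem 1.3] is false if the cells may vary arbitrarily. Convention (C2) is used only in part (c) below, and Section 5 removes it in the setting of [CKP, Theorem 1.4].

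**Theorem.** *Let $M_i$ be admissible graphical tori, defined by $f_i:T_i\to\mathbb R$. Suppose that $\sup_i\operatorname{diam}M_i<\infty$ and $\mathbf m(f_i)\to0$.*

**(a)** *We have $\operatorname{vol}M_i-\operatorname{vol}T_i\to0$, and the flat distance in $T_i\times\mathbb R$ between $M_i$ and $T_i\times\{0\}$ tends to $0$.*

**(b)** *Either $\operatorname{vol}M_i\to0$, or a subsequence converges in the intrinsic flat sense to a flat torus $T_\infty$, with $\operatorname{vol}M_i\to\operatorname{vol}T_\infty$.*

**(c)** *If $\operatorname{minA}(M_i)\ge A_0>0$, then $\operatorname{vol}M_i\to0$ does not occur.*

If $R_{M_i}\ge-\varepsilon_i$ with $0\le\varepsilon_i\to0$, then $\mathbf m(f_i)\le\varepsilon_i\operatorname{vol}T_i\to0$. So the theorem contains both main results of [CKP], Theorems 1.3 and 1.4. It also contains the extensions stated there to the hypothesis $\mathbf m(f_i)\to0$ and to $n\ge4$.

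### Previous work

By Schoen–Yau and Gromov–Lawson, a torus with $R\ge0$ is flat. Gromov and Sormani conjectured stability versions of this fact. For general metrics, the intrinsic flat version was disproved by Kazaras and Xu [KX]. It holds in several special classes, surveyed in [Al]. The graphical case is due to Cabrera Pacheco, Ketterer and Perales [CKP]. Theirs is the only proof of it that I know, and it has two stages.

1. **Volume and flat convergence** follow the method of Huang–Lee [HL] and Huang–Lee–Sormani [HLS]. The Minkowski inequality for outer-minimizing hypersurfaces [FS], which rests on weak inverse mean curvature flow, gives a differential inequality for the areas of the level sets. The graph is cut at a threshold height. The upper part is controlled by an ODE comparison and the lower part by the isoperimetric inequality. Dimensions $n\ge4$ need a further calculation from [ACM].

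2. **Intrinsic flat convergence** is deduced from a bi-Lipschitz estimate of Sormani–Wenger [SW] and the "volume above distance below" theorem of Allen–Perales–Sormani [APS]. The proof of the latter uses almost everywhere convergence of distances, a good set obtained from Egorov's theorem, and a glued metric space.

Results related to [APS] have since been obtained from Lipschitz-volume rigidity of integral current spaces [BCS, DP]. A recent preprint [LL] gives Minkowski's inequality for mean convex surfaces that need not be outer-minimizing. We use none of these results.

### What is new

Lemma 1 replaces the first stage by an integration by parts. It needs no geometric inequality, no ODE and no decomposition of the graph, and it is the same in every dimension. For bounded diameter, it improves the bound on $\operatorname{vol}M-\operatorname{vol}T$ from $O(\mathbf m^{1/2})$ in [CKP] to $O(\mathbf m)$. This order is optimal, because both quantities are of order $\varepsilon^2$ for the graphs of $\varepsilon f$.

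Lemma 2 replaces the second stage. It is a quantitative form of the theorem of [APS] for flat tori, proved directly by averaging the distance function.

Apart from calculus and the Gauss equation, the proof uses only the definitions and basic properties of currents. The multiplier in Lemma 1 is in the tradition of the Minkowski and Rellich–Pohozaev identities. Lemma 2 combines Kuratowski's embedding with the classical homotopy formula for currents. The argument for (c) is that of [CKP].

## 2. The volume estimate

**Lemma 1.** *If $M$ is admissible and $\rho=\operatorname{diam}D$, then*
$$0\le\operatorname{vol}M-\operatorname{vol}T\le\frac{\rho^2+\pi\rho\|f\|_\infty}{2(n-1)}\;\mathbf m(f).$$

*Proof.* Put
$$s=|\nabla f|,\qquad W=\sqrt{1+s^2},\qquad Y=\Delta f\,\nabla f-(\nabla^2f)\nabla f,\qquad X=\frac{Y}{W^2}.$$
Then $\operatorname{vol}M=\int_TW\,dx\ge\operatorname{vol}T$. We use three facts about $X$.

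* **$\operatorname{div}X=R$.** This is the formula of Reilly and Lam [Re, La]. Indeed, the shape operator of the graph is the Jacobian matrix of $u=\nabla f/W$, and $X=u\operatorname{div}u-\nabla_uu$. So $\operatorname{div}X=(\operatorname{div}u)^2-\operatorname{tr}\big((\nabla u)^2\big)=R$ by the Gauss equation. In particular $\int_TR\,dx=0$, so the positive part of $R$ also has integral $\mathbf m(f)$.

* **$X\cdot\nabla f\ge0$.** Where $s>0$, we have $X\cdot\nabla f=s^3H/W^2$. If $H$ were negative at such a point, it would be negative somewhere on every nearby level set, contrary to (A2).

* **$\nabla f=X=0$ on $\partial D$**, because $f$ attains its maximum there.

On $D$, consider the vector field
$$P=s^2x-(x\cdot\nabla f)\nabla f ,$$
which is orthogonal to $\nabla f$. Where $s>0$, we have $Y=\Delta f\,\nabla f-s\nabla s$, and therefore
$$\operatorname{div}P=(n-1)s^2-Y\cdot x,$$
$$s\nabla s\cdot P=-Y\cdot P=-s^2\,Y\cdot x+(x\cdot\nabla f)(Y\cdot\nabla f).$$
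Hence, for any smooth function $a=a(s)$,
$$\operatorname{div}(aP)=(n-1)s^2a-(sa)'\,Y\cdot x+a'\,\frac{x\cdot\nabla f}{s}\,Y\cdot\nabla f. \tag{1}$$

Choose $a=\arctan(s)/s$, so that $(sa)'\,Y=X$. This is a smooth function of $s^2$, so $aP$ is $C^1$ on all of $D$. Moreover
$$W^2a'=\frac{s-\arctan s}{s^2}-\arctan s .$$
Since $0\le s-\arctan s\le\min\{s,s^3\}\le s^2$, this gives $|W^2a'|\le\pi/2$. As $|x|\le\rho$ on $D$ and $X\cdot\nabla f\ge0$, identity (1) yields
$$(n-1)\,s\arctan s\;\le\;\operatorname{div}(aP)+X\cdot x+\frac{\pi\rho}{2}\,X\cdot\nabla f. \tag{2}$$
This also holds where $s=0$, since every term vanishes there.

Integrate (2) over $D$. All boundary terms vanish, so the divergence contributes nothing, and
$$\int_DX\cdot x\,dx=-\frac12\int_D|x|^2R\,dx\le\frac{\rho^2}{2}\,\mathbf m(f),$$
$$\int_DX\cdot\nabla f\,dx=\int_D|f|\,R\,dx\le\|f\|_\infty\,\mathbf m(f).$$
The lemma follows, because $W-1\le s^2/W=s\sin(\arctan s)\le s\arctan s$. ∎

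## 3. The intrinsic flat estimate

We recall what is needed from [AK, SW]. Let $N$ be a compact oriented Riemannian $k$-manifold, possibly with boundary, and let $h:N\to Z$ be a Lipschitz map to a complete metric space. Then
$$h_\#[N](\varphi,\pi_1,\dots,\pi_k)=\int_N(\varphi\circ h)\;d(\pi_1\circ h)\wedge\dots\wedge d(\pi_k\circ h)$$
defines an integral current in $Z$ with boundary $h_\#[\partial N]$. Suppose that
$$|d(\pi_1\circ h)\wedge\dots\wedge d(\pi_k\circ h)|\le J\quad\text{almost everywhere}$$
whenever the $\pi_j:Z\to\mathbb R$ are $1$-Lipschitz. Then, by the definition of mass, this current has mass at most $\int_NJ$.

If $h_0:T\to Z$ and $h_1:M\to Z$ preserve distances, then the intrinsic flat distance $d_{\mathcal F}(M,T)$ is, by definition, at most the mass of any integral current with boundary $h_{1\#}[M]-h_{0\#}[T]$.

**Lemma 2.** *Let $T$ be a flat $n$-torus, and let $M=(T,g)$ for any Riemannian metric $g\ge g_T$. Suppose that $\operatorname{diam}M\le L$ and $\operatorname{vol}M\le(1+t^{n+1})\operatorname{vol}T$, where $0<t\le1$. Then*
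$$d_{\mathcal F}(M,T)\le3(n+1)\,tL\operatorname{vol}M .$$

*Proof.* Write $d\operatorname{vol}_g=W\,dx$. All eigenvalues of $g$ relative to $g_T$ are at least $1$, and their product is $W^2$. Thus $W\ge1$ and $g\le W^2g_T$.

Give $C(T)$ the supremum norm, and let $\Phi(x)=d_M(x,\cdot)\in C(T)$. Measuring the length of a straight segment gives, for $v\in\mathbb R^n$,
$$\|\Phi(x+v)-\Phi(x)\|=d_M(x+v,x)\le|v|\int_0^1W(x+\tau v)\,d\tau. \tag{3}$$

*Averaging.* Let $Q$ be the Voronoi cell of the lattice at the origin. It is a convex fundamental domain on which $|z|\le\operatorname{diam}T\le L$. So every translate of $tQ$ embeds in $T$ up to a null set, and the mean of $W$ over it is at most
$$1+\frac{\int_T(W-1)\,dx}{t^n\operatorname{vol}T}\le1+t .$$
Let $\bar\Phi(x)$ be the mean of $\Phi$ over $x+tQ$. Averaging (3) shows that
$$\Psi=\frac{\bar\Phi}{1+t}$$
is $1$-Lipschitz for the *flat* distance $d_T$.

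Put $\ell(x)=\|\Phi(x)-\Psi(x)\|$. The functions $\Phi(x)$, $\bar\Phi(x)$ and $\Psi(x)$ take values in $[0,L]$, so $\ell\le L$ and $\|\bar\Phi-\Psi\|\le tL$. Integrating (3) over $x\in T$ and averaging over $v\in tQ$ gives $\int_T\|\Phi-\bar\Phi\|\,dx\le tL\operatorname{vol}M$. Therefore
$$\int_T\ell\,W\,dx\le\int_T\Big(\|\Phi-\bar\Phi\|+\|\bar\Phi-\Psi\|+L(W-1)\Big)dx\le3tL\operatorname{vol}M. \tag{4}$$

*The homotopy.* Give $Z=T\times C(T)$ the maximum of the two distances. Define $h:[0,1]\times M\to Z$ by
$$h(\tau,x)=h_\tau(x)=\big(x,\;\tau\Phi(x)+(1-\tau)\Psi(x)\big).$$
Since $\Psi$ is $1$-Lipschitz for $d_T$, the map $h_0$ preserves the distances of $T$. Since $d_T\le d_M$, the map $h_1$ preserves the distances of $M$. The current $h_\#\big[[0,1]\times M\big]$ has boundary $h_{1\#}[M]-h_{0\#}[T]$, because integration of forms does not depend on the metric.

Each $h_\tau$ is $1$-Lipschitz on $M$, and the path $\tau\mapsto h_\tau(x)$ has speed $\ell(x)$. So if $\pi_0,\dots,\pi_n$ are $1$-Lipschitz functions on $Z$, then almost everywhere
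$$|\partial_\tau(\pi_j\circ h)|\le\ell,\qquad|d_x(\pi_j\circ h)|_g\le1 .$$
Expand their Jacobian determinant along the $\tau$-column. By Hadamard's inequality, its absolute value is at most $(n+1)\ell$. The current thus has mass at most $(n+1)\int_T\ell\,W\,dx$, and (4) finishes the proof. ∎

## 4. Proof of the theorem

Since $\operatorname{diam}T_i\le\operatorname{diam}M_i$, there is $L$ with $\operatorname{diam}M_i\le L$ and $\operatorname{diam}D_i\le L$ for all $i$. This is the only use of (C1). In particular $\operatorname{vol}T_i\le L^n$. The function $f_i$ is $1$-Lipschitz on $M_i$ and vanishes somewhere, so $\|f_i\|_\infty\le L$.

**(a)** Lemma 1 gives $\operatorname{vol}M_i-\operatorname{vol}T_i\to0$. The flat distance between $M_i$ and $T_i\times\{0\}$ is at most the volume $\int|f_i|\,dx$ of the region between them. Put $W_i=\sqrt{1+|\nabla f_i|^2}$. Integration by parts and the Cauchy–Schwarz inequality give
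$$n\int_{D_i}|f_i|=\int_{D_i}x\cdot\nabla f_i\le L\int_{D_i}\sqrt{(W_i-1)(W_i+1)}\le L\sqrt{(\operatorname{vol}M_i)^2-(\operatorname{vol}T_i)^2}\to0 .$$

**(b)** Write $T_i=\mathbb R^n/A_i\mathbb Z^n$ with $D_i=A_i[0,1]^n$, and suppose that $\operatorname{vol}M_i\not\to0$. By (a), $\det A_i=\operatorname{vol}T_i$ is bounded away from $0$ along a subsequence. The columns of $A_i$ have length at most $L$. Along a further subsequence, therefore, $A_i\to A_\infty$ with $\det A_\infty>0$. Put $T_\infty=\mathbb R^n/A_\infty\mathbb Z^n$. Then $\operatorname{diam}T_\infty\le L$ and $\operatorname{vol}M_i\to\operatorname{vol}T_\infty$.

Identify $T_\infty$ with $T_i$ by the linear map $A_iA_\infty^{-1}$. These maps tend to the identity, so there are constants $0<c_i\le1$ with $c_i\to1$ and $c_i\,g_{T_\infty}\le g_{T_i}$. The metrics of both $M_i$ and $T_\infty$ then dominate that of the flat torus $T_i'=(T_\infty,c_i\,g_{T_\infty})$, and both volume ratios tend to $1$. Two applications of Lemma 2 give
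$$d_{\mathcal F}(M_i,T_\infty)\le d_{\mathcal F}(M_i,T_i')+d_{\mathcal F}(T_\infty,T_i')\to0 .$$

**(c)** Let $e_i$ be a shortest edge of $D_i$. A facet of $D_i$ containing $e_i$ projects to a flat $(n-1)$-torus $F_i\subset T_i$ of area at most $|e_i|L^{n-2}$. By (A1), $F_i\times\{0\}$ lies in $M_i$. It is totally geodesic in $T_i\times\mathbb R$, hence also in $M_i$, and so it is minimal. Thus $|e_i|\ge A_0L^{2-n}$. By (C2), an open Euclidean ball of radius $A_0L^{2-n}/2$ embeds in $T_i$. So $\operatorname{vol}M_i\ge\operatorname{vol}T_i$ is bounded away from $0$. ∎

## 5. The conventions on the cell

The proof is complete, and this section only explains the role of (C1) and (C2).

### (C1) cannot be dropped

Fix $T=\mathbb R^3/\mathbb Z^3$ and let
$$S=\begin{pmatrix}1&1&1\\1&2&2\\1&2&3\end{pmatrix}\in SL_3(\mathbb Z).$$
Its characteristic polynomial $\lambda^3-6\lambda^2+5\lambda-1$ is negative at $0$ and $1$ and positive at $1/2$. So its eigenvalues satisfy $\lambda_1>1>\lambda_2>\lambda_3>0$.

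Let $\phi\le0$ be a smooth $\mathbb Z^3$-periodic function which, in the unit cube, is supported in a small ball about the centre and is radial and strictly increasing with the radius in that ball. Put
$$f_k(x)=\lambda_1^{-k}\phi(S^kx),\qquad D_k=S^{-k}[0,1]^3 .$$
Then $f_k$ vanishes on $\partial D_k$. Its regular level sets in $D_k$ are ellipsoids, so they are strictly mean convex and outer-minimizing. Since $|\nabla f_k|\le\max|\nabla\phi|$, the graphs $M_k$ have bounded diameter.

Use orthonormal coordinates that diagonalize $S$. Then
$$\partial_p\partial_qf_k(x)=\lambda_1^{-k}\lambda_p^k\lambda_q^k\,(\partial_p\partial_q\phi)(S^kx),$$
so every $2\times2$ minor of $\nabla^2f_k$ is $O(\lambda_2^{2k})$. By the Gauss equation, $R_{M_k}\to0$ uniformly. However, $S^k$ preserves the measure of $T$, so
$$\operatorname{vol}M_k\ge\int_T\sqrt{1+(\partial_1\phi)^2}\,dx>\operatorname{vol}T .$$
The middle term does not depend on $k$. Thus the volume convergence in part (a), and in [CKP, Theorem 1.3], fails if arbitrarily long cells are allowed. Neither the proofs in [CKP] nor the proof above cover such cells.

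### (C2) can be dropped from [CKP, Theorem 1.4]

In that theorem $n=3$ and $R_{M_i}\ge-\varepsilon_i$ with $\varepsilon_i\to0$. Since $\mathbf m(f_i)\le\varepsilon_i\operatorname{vol}T_i$, Lemma 1 gives $\operatorname{vol}M_i\le2\operatorname{vol}T_i$ for large $i$.

By Minkowski's lattice point theorem, the dual lattice of $T_i$ contains a vector $\xi\ne0$ with $|\xi|\le\sqrt3\,(\operatorname{vol}T_i)^{-1/3}$. The map $M_i\to\mathbb R/\mathbb Z$, $x\mapsto\xi\cdot x$, is $|\xi|$-Lipschitz. By the coarea formula, one of its fibres has area at most $|\xi|\operatorname{vol}M_i$. This fibre is nonzero in $H_2(M_i;\mathbb Z)$.

In a closed oriented Riemannian $3$-manifold, every nonzero integral $2$-homology class has an area-minimizing representative, which is a union of closed embedded minimal surfaces with integer multiplicities [Fe, Chapter 5]. Hence
$$A_0\le\operatorname{minA}(M_i)\le2\sqrt3\,(\operatorname{vol}T_i)^{2/3},$$
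which proves (c) in this setting without (C2).
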